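\documentclass{appolb}
\usepackage{amsmath,amssymb}

\def \be {\begin{equation}}
\def \ee {\end{equation}}
\def \as {{\alpha_s}}
\def \La {\Lambda}

\begin{document}

\title{When Is a Sharp Cut Infrared Safe?\\ An Exact Criterion for Jet Cross Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted cross sections in ${\rm e^+e^-}$ annihilation are infrared safe when the weight is a smooth function of energy flow. We give a condition that is necessary as well as sufficient, at every order, for all bounded subanalytic weights, a class that includes jet algorithms and sharp cuts. The weight must be continuous along almost every power-law approach to a soft or collinear limit. Cross sections then converge as a power of the resolution, and otherwise one of them diverges at least logarithmically. For semialgebraic weights the condition reduces to finitely many checks and is decidable. The one dynamical input, which we assume, is the standard logarithmic growth of the cross sections of a single reference jet algorithm. We also show that a criterion conjectured by Komiske, Metodiev and Thaler holds for these weights and is false in general.
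\end{abstract}

\section{Smooth Weights and Sharp Cuts}

A jet measurement assigns a number $w$ to each final state and adds these numbers with the cross section as a measure. The sum can be computed in perturbation theory only if real and virtual infrared divergences cancel in it. The lectures of Ref.~\cite{lectures} explain why they do, to all orders, when $w$ is smooth and satisfies
\be
w(\dots,p_i,\dots,\alpha p_i,\dots)=w(\dots,(1+\alpha)p_i,\dots)\, ,\qquad \alpha\ge 0\, .
\label{eq:textbook}
\ee
Most weights in use are not smooth. A jet is counted or it is not, and an event falls inside a bin or outside it. For such weights, Eq.~(\ref{eq:textbook}) says nothing about how the limit is approached, or about what happens when several energies and angles vanish at different rates.

Our aim is to remove the smoothness requirement and to supply a converse. Let the energies and angles of an event shrink as arbitrary powers of one parameter, $t$. We will find that safety is equivalent to the requirement that, for almost all coefficients of these powers, $w$ tends to its value on the limiting event. No rate of approach has to be checked, and the weight may jump arbitrarily close to the limit.

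We first recall the criteria that have been proposed, and then state ours, together with the assumption on which it rests. The two directions of the proof follow. We end with applications, and with examples that separate the new criterion from the old ones.

\section{Criteria for Safety, a Short History}

Finite jet cross sections were introduced in Ref.~\cite{SW}. Their extension to all orders rests on unitarity and on logarithmic power counting \cite{S78}. Reference~\cite{S79} showed that a weight is safe if it approaches its soft and collinear limits as a power, that is, if it is H\"older continuous. The cancellation has since been made local in momentum space \cite{LU,SV}. Recent reviews are Refs.~\cite{SY,Soper}. All of these results give sufficient conditions.

Continuity in the energy flow was advocated by Tkachov \cite{Tkachov}. Banfi, Salam and Zanderighi \cite{BSZ} showed that continuity alone is not enough, and discussed how a definition should allow for multiple emissions and for exceptional sets of events. Komiske, Metodiev and Thaler \cite{KMT} put these ideas in metric form. Their Conjecture~1 states that an observable is calculable order by order if it is H\"older continuous, in the energy mover's distance, at all but a negligible set of events in each $N$-particle manifold. Catani and Webber \cite{CW} had pointed out earlier that even for safe observables the differential distribution can have integrable infinities inside phase space.

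In practice, complicated algorithms are tested numerically, by adding emissions spread over many decades of energy and angle \cite{SISCone,Caola}. The tests below are an idealization of that procedure. To our knowledge, it has not been shown that tests of this kind are complete, and no necessary and sufficient condition has been given for a class of weights that includes jet algorithms.

Some of our tools have been used nearby. Tame geometry was applied to amplitudes in Ref.~\cite{DGS}. Power-law scalings and Newton polytopes classify the divergences of Feynman integrals \cite{AHM,SubTropica}. Convergence theorems for logarithmic forms on semialgebraic sets, related to our Lemma~1, appear in Ref.~\cite{HKT}.

\section{Weights, Trajectories and Resolution}

We consider annihilation through a virtual photon into massless partons, with gauge group $SU(N_c)$, and set the total energy to one. The notation $A\lesssim B$ means that $A$ is at most a constant times $B$. The constant may depend on the order and on the weight, but not on any parameter that is taken to zero or infinity.

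\subsection{Tame weights}

Let $S_N$ be the set of states of $N$ massless particles, $p_i=E_i(1,\hat n_i)$, with positive energies, distinct directions and total momentum $(1,\vec 0\,)$. Labels, flavor and color are ignored. At order $\alpha_s^n$ the relevant states form the set $X=S_2\cup\dots\cup S_{n+2}$.

We describe a state by the moments of its energy flow, $\sum_i E_i\,P(\hat n_i)$, where $P$ runs over the monomials of degree at most $2n+4$. Two states involve at most $2n+4$ directions, and these polynomials can interpolate any values there, so the moments determine the state. They make $X$ a compact subset of a Euclidean space, and we measure the distance $|p-p'|$ between states in that space. Soft and collinear limits are then ordinary limits in $X$. For a Lipschitz function $F$ on $X$, we write $\|F\|$ for the sum of $\sup|F|$ and its Lipschitz constant.

A {\it weight} is a bounded function on $X$. No relation is assumed between its values at different multiplicities. We call it {\it tame} if it is globally subanalytic. This holds when it is built from the momenta in finitely many steps, using arithmetic, rational powers, analytic functions on compact domains, comparisons, and maxima or minima over continuous parameters. If no transcendental functions are used, it is {\it semialgebraic}. Thrust, the $C$-parameter, angularities with rational exponent, sequential jet algorithms and sharp cuts on any of these are tame. An unbounded observable $O$ can be replaced by $O/(1+|O|)$.

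We need five standard facts about tame sets and functions \cite{BM,vdDM}.
\begin{itemize}
\item[T1.] Tameness is preserved by finite unions, complements, images, compositions, suprema and limits. From a tame family of nonempty sets, one can select a point in each member in a tame way.
\item[T2.] A tame function of one variable is, for small $t>0$, either zero or of the form $c\,t^a(1+o(1))$, with $c\neq0$ and $a$ rational.
\item[T3.] A tame set of positive measure contains a ball. A tame function on a closed tame set becomes continuous when a closed tame subset of lower dimension is removed.
\item[T4.] A continuous tame function on a compact set is H\"older continuous.
\item[T5.] In a tame family of sets, a line meets each member in a uniformly bounded number of points and intervals.
\end{itemize}

\subsection{Trajectories and tests}

To construct an $N$-particle state, start from a pair of momenta $k_{1,2}=\frac12(1,\hat r_{1,2})$. Here $\hat r_i=R_i\hat z$, where $R_1=R$ is any rotation and $R_2=R\,R_y(\pi)$, so that the pair is back to back. Give each further particle $i=3,\dots,N$ a parent $j(i)<i$, and set
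\be
k_i=e_i(1,\hat r_i)\, ,\qquad R_i=R_{j(i)}\,R_z(\varphi_i)\,R_y(\theta_i)\, .
\label{eq:tree}
\ee
We call the assignment of parents a {\it tree}. Finally, as in Ref.~\cite{RAMBO}, restore momentum conservation by boosting to the rest frame of $K=\sum_ik_i$ and dividing all momenta by $\sqrt{K^2}$.

The resulting state, $p(x,\omega)$, depends on $m=2N-4$ scale variables and on a set of angles,
\be
x=\Big(e_i\, ,\ \tan\frac{\theta_i}{4}\Big)\in(0,1)^m\, ,\qquad \omega=(\varphi_i,R)\, .
\ee
We use Euler angles for $R$, so that $\omega$ ranges over a box. These coordinates cover $S_N$ up to measure zero, because $e_i\le1$ whenever particles 1 and 2 are the pair of largest invariant mass. Since $1\le K^2\le (K^0)^2\le(N-1)^2$, the boost is bounded. The function $p(x,\omega)$ is tame, and extends to a Lipschitz map from the closed cube into $X$.

Phase space in these variables is
\be
d{\rm PS}_N\ \propto\ (K^2)^{-N}\,d^2\hat r_1\prod_{i=3}^Ne_i\,de_i\,d^2\hat r_i\, .
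\label{eq:PS}
\ee
To see this, note that $(K^2)^{-N}\prod_{i=1}^N d^3k_i/k_i^0$ is invariant under boosts and rescalings. The two sides of (\ref{eq:PS}) result from fixing this freedom by $K=(1,\vec0\,)$ and by $k_1+k_2=(1,\vec0\,)$, respectively.

A {\it test} is specified by a multiplicity $N$, a tree, and a nonzero vector $a$ of $m$ nonnegative integers. It concerns the trajectories
\be
p(t)=p(x(t),\omega)\, ,\qquad x_i(t)=c_i\,t^{a_i}\, ,\qquad t\to0\, .
\label{eq:traj}
\ee
We call $(c,\omega)$ the {\it coefficients}. The $c_i$ are positive, and less than one when $a_i=0$. The endpoint $p(0)$ is a state of fewer than $N$ particles. A weight {\it passes} the test if
\be
\lim_{t\to0}w(p(t))=w(p(0))\quad\mbox{for almost every choice of coefficients.}
\label{eq:test}
\ee
For a tame weight the limit always exists, by T2. Only its value is in question.

\subsection{The resolution, and what we assume}

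Logarithmic power counting allows one factor $dx/x$ for each energy and each angle. We therefore introduce on $S_N$ the reference measure
\be
d\nu_N=\sum_{\rm trees}\ \prod_{i=1}^m\frac{dx_i}{x_i}\ d\omega\, ,
\ee
each term being carried to $S_N$ by $p(x,\omega)$. Let $\Omega_\La$ be the set of states with all $s_{ij}=2p_i\cdot p_j\ge\La$, and let $L=\ln(1/\La)$. We write $\nu^\La_N$ for the restriction of $\nu_N$ to $\Omega_\La$, and $\nu^\La$ for the sum of these over $N\le n+2$. On $\Omega_\La$ every $x_i\gtrsim\La$, so the total mass of $\nu^\La$ is $\lesssim L^{2n}$.

To give meaning to the cross section of an arbitrary weight, we measure it with finite resolution, as in a slicing calculation \cite{GG}. For definiteness we use the Durham variable \cite{Durham},
\be
y_{ij}=2\min(E_i^2,E_j^2)(1-\cos\theta_{ij})\, ,\qquad s_{ij}^2\le y_{ij}\le s_{ij}\, .
\ee
As long as the smallest $y_{ij}$ is below $\La$, replace that pair by a massless particle with the same total three-momentum, and rescale the event to unit energy. Call the final state $\pi_\La p$. It lies in $\Omega_\La$. Evaluating $w$ on this state, we obtain for the coefficient of $\alpha_s^n$
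\be
\sigma_n^\La[w]=\sum_{N=2}^{n+2}\int_{\Omega_\La} d\nu_N\ \rho^\La_{n,N}\ w\, ,
\ee
where $\rho^\La_{n,N}$ is the fully differential $N$-jet cross section, virtual corrections included. Our one assumption is the following.

\medskip\noindent
{\bf Hypothesis H.} {\it At each order, these jet cross sections are finite and grow at most logarithmically. That is, for some $s>1$ and $q\ge0$,}
\be
\sum_N\int_{\Omega_\La} d\nu_N\,\big|\rho_{n,N}^\La\big|^s\ \lesssim\ L^q\, .
\label{eq:H}
\ee

This is the standard picture of massless QCD. Divergences cancel among unresolved states, and all singularities are at worst logarithmic \cite{lectures,S78,Durham,FS}. The integral form (\ref{eq:H}) is our own formulation. It is weaker than a pointwise bound by logarithms, and leaves room for singularities like those of Ref.~\cite{CW}. We do not derive it beyond first order, where it is elementary. There, with $l$ and $\bar l$ the lepton momenta,
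\be
d\sigma_{q(1)\bar q(2)g(3)}\ \propto\ \frac{s_{1l}^2+s_{1\bar l}^2+s_{2l}^2+s_{2\bar l}^2}{s_{13}\,s_{23}}\ d{\rm PS}_3\, .
\label{eq:qqg}
\ee
The numerator lies between two positive constants, Eq.~(\ref{eq:PS}) shows that $\rho^\La_{1,3}$ is bounded, and the two-jet term $\rho^\La_{1,2}$ is of order $L^2$.

The proofs use only three properties of the regulated cross section. First, by H\"older's inequality,
\be
\big|\sigma_n^\La[u]\big|\ \lesssim\ L^q\Big(\int|u|\,d\nu^\La\Big)^{1-1/s}\qquad\mbox{when }|u|\lesssim1\, ,
\label{eq:R1}
\ee
and the same holds for each multiplicity separately.

Second, Lipschitz weights converge as a power:
\be
\big|\sigma_n^\La[F]-\sigma_n^{\La'}[F]\big|\ \lesssim\ \|F\|\,\La^{1/4}\qquad\mbox{for }\La/2\le\La'\le\La\, .
\label{eq:R2}
\ee
Indeed, the order of the mergings does not depend on $\La$, so $\sigma_n^\La[F]=\sigma_n^{\La'}[F\circ\pi_\La]$. Turning the softer particle of a pair parallel to the harder one changes its three-momentum by $\sqrt{y_{ij}}$, so $|\pi_\La p-p|\lesssim\sqrt\La$. Equation~(\ref{eq:R1}) then bounds the difference by $\|F\|\sqrt\La\,L^{q+2n}$. This is the safety of smooth weights described in Ref.~\cite{lectures}.

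Third, the term with $N=n+2$ is the tree-level cross section, restricted to a region that contains $\Omega_{\sqrt\La}$. In particular, it is nonnegative.

\subsection{The criterion}

We say that the distribution of $w$ is {\it infrared safe through order $n$} if $\sigma_{n'}^\La[\psi f(w)]$ has a finite limit as $\La\to0$, for all $n'\le n$, all Lipschitz functions $\psi$ on $X$, and all continuous piecewise linear functions $f$. The function $f$ selects the mean of $w$ or a smeared bin. The factor $\psi$ is a smooth acceptance, which excludes accidental cancellations between different parts of phase space.

\medskip\noindent
{\bf Theorem.} {\it Assume H. The distribution of a tame weight $w$ is infrared safe through order $n$ if and only if $w$ passes every test with $N\le n+2$. More precisely:}
\begin{itemize}
\item[(a)] {\it If $w$ passes these tests, there is a $\gamma>0$ such that, for every Lipschitz $\psi$, the limit $\sigma_n[\psi w]$ exists and}
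\be
\big|\sigma_n^\La[\psi w]-\sigma_n[\psi w]\big|\ \lesssim\ \|\psi\|\,\La^\gamma\, .
\label{eq:power}
\ee
\item[(b)] {\it If $N$ is the smallest multiplicity at which $w$ fails a test, there are nonnegative $\psi$ and $f$ such that, for small $\La$,}
\be
\sigma_{N-2}^\La[\psi f(w)]\ \gtrsim\ \ln(1/\La)\, .
\label{eq:diverge}
\ee
\item[(c)] {\it If $w$ is semialgebraic, finitely many tests suffice at each order. If it is given by a formula with algebraic constants, an algorithm decides whether it passes them.}
\end{itemize}

\noindent
When $w$ passes, so does $f(w)$. Parts (a) and (b) therefore give the stated equivalence. Part (c) and the four lemmas below are independent of H.

\section{Why Passing Is Enough}

The plan is to show that a weight that passes is close to a Lipschitz weight, except in a region of phase space whose measure is suppressed by a power.

\subsection{From limits to powers}

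The tests provide limits without rates. Tameness supplies the rates.

\medskip\noindent
{\bf Lemma 1.} {\it Let $V$ be a tame weight, $Y\subset X$ a nonempty closed tame set, and $d_Y$ the distance to $Y$. Suppose that in every $N$-particle test, and also for $a=0$, we have $V(p(t))\to0$ for almost all coefficients with $p(0)\in Y$. Then, for some $\kappa>0$ and all $\delta$,}
\be
\int_{d_Y<\delta}|V|\ d\nu_N^\La\ \lesssim\ \delta^\kappa L^{2N-4}\, .
\ee

\noindent{\it Proof.}
We begin with a remark on volumes. Let $A$ belong to a tame family of subsets of a fixed box in $\mathbb R^k$, and suppose that it contains no cube of side $r$. Then ${\rm vol}\,A\lesssim r$. To see this, put $A_0=A$, and let $A_i$ be the set of points from which the segment of length $r$ in the $i$th coordinate direction lies in $A_{i-1}$. These are again tame families. By T5, each step removes a length $\lesssim r$ from each line in that direction, and hence a volume $\lesssim r$. The last set, $A_k$, is empty.

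Now fix a tree. For $\bar x\in(0,1]^m$, write $x_i=\bar x_i\tau_i$, with $\frac12<\tau_i<1$, and define
\be
A(\bar x,\delta)=\big\{(\tau,\omega,v):\ d_Y(p(x,\omega))<\delta,\ \ 0<v<|V(p(x,\omega))|\big\}\, .
\ee
The box $\bar x_i/2<x_i<\bar x_i$ contributes $\lesssim{\rm vol}\,A(\bar x,\delta)$ to the integral, and $\Omega_\La$ is covered by $\lesssim L^m$ such boxes. Let $r(\delta)$ be the supremum, over $\bar x$, of the sides of cubes contained in $A(\bar x,\delta)$. This is a bounded, nondecreasing, tame function. If it tends to zero with $\delta$, then $r(\delta)\lesssim\delta^\kappa$ by T2, and the lemma follows from the remark.

Suppose instead that $r(\delta)>r_0>0$ for all $\delta$. By T1, we can select tamely a point $\bar x(\delta)$ and a cube of side $r_0$ in $A(\bar x(\delta),\delta)$. By T2 the cube converges as $\delta\to0$, and $\bar x_i(\delta)=\bar c_i\,\delta^{a_i}(1+o(1))$, with $\bar c_i>0$ and rational $a_i\ge0$. Take $(\tau,\omega,v)$ in a fixed, smaller cube, concentric with the limiting one. For all small $\delta$, the point $x_i=\bar c_i\tau_i\delta^{a_i}$ then corresponds to a point of the selected cube, so that $d_Y<\delta$ and $|V|>v$ there. Writing $\delta$ as a power of $t$ to clear denominators, we have an open set of coefficients for which $p(0)\in Y$ but $V$ does not tend to zero. This contradicts the hypothesis. \hfill$\Box$

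\subsection{Smoothing a sharp weight}

Applying T3 repeatedly, we divide $X$ into layers,
\be
\emptyset=Y_0\subset Y_1\subset\dots\subset Y_J=X\, ,
\label{eq:layers}
\ee
where each $Y_j$ is closed and tame, and the restriction of $w$ to $Y_j\setminus Y_{j-1}$ is continuous. Let $d_j$ be the distance to $Y_j$, with $d_0=1$. The idea is to extend $w$ continuously from each layer into a neighborhood of that layer, using much thinner neighborhoods for the later layers.

\medskip\noindent
{\bf Lemma 2.} {\it Let $w$ be tame and pass all tests with $N\le n+2$. There is a $\beta>0$ such that, for every $\delta<1$ and every $\psi$ with $\|\psi\|\le1$, some function $F$, independent of $\La$, satisfies}
\be
|F|\le\sup|w|\, ,\qquad\|F\|\lesssim\delta^{-\beta}\, ,\qquad\int|\psi w-F|\,d\nu^\La\lesssim\delta\,L^{2n}\, .
\label{eq:approx}
\ee

\noindent{\it Proof.}
The product $d_{j-1}w$ is continuous on all of $Y_j$, because $w$ is bounded and $d_{j-1}$ vanishes on $Y_{j-1}$. By T4 it is H\"older continuous there, with a constant $B$ and a rational exponent $\eta\le1$ that we may take independent of $j$. McShane's extension \cite{McShane},
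\be
H_j(p)=\min_{p'\in Y_j}\big[\,d_{j-1}(p')\,w(p')+B\,|p-p'|^\eta\,\big]\, ,
\ee
is tame and H\"older continuous on $X$, and equals $d_{j-1}w$ on $Y_j$. The difference $V_j=d_{j-1}w-H_j$ thus vanishes on $Y_j$. It passes the tests, because $w$ does and the other functions are continuous. Lemma~1, applied at each multiplicity, gives
\be
\int_{d_j<2r}|V_j|\,d\nu^\La\ \lesssim\ r^\kappa L^{2n}\, ,
\label{eq:Vj}
\ee
with a common exponent $\kappa\le1$.

Choose radii $r_0=\delta$ and $r_j=(\delta\,r_{j-1})^{1/\kappa}$, all of them fixed powers of $\delta$. Let $\chi_j$ equal one for $d_j\le r_j$, vanish for $d_j\ge2r_j$, and be linear in $d_j$ in between. The functions $\xi_j=\chi_j\prod_{1\le i<j}(1-\chi_i)$ sum to one, since $\chi_J=1$. Wherever $\xi_j\ne0$, we have both $d_j<2r_j$ and $d_{j-1}>r_{j-1}$. Define
\be
F_0=\sum_{j=1}^J\xi_j\,\frac{H_j}{d_{j-1}}\, ,\qquad\mbox{so that}\qquad w-F_0=\sum_{j=1}^J\xi_j\,\frac{V_j}{d_{j-1}}\, .
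\ee
By (\ref{eq:Vj}),
\be
\int|w-F_0|\,d\nu^\La\ \lesssim\ \sum_{j=1}^J\frac{r_j^\kappa}{r_{j-1}}\,L^{2n}\ =\ J\,\delta\,L^{2n}\, .
\ee
We may replace $d_{j-1}$ by $\max(d_{j-1},r_{j-1})$ in $F_0$ without changing it. This shows that $F_0$ is H\"older continuous with exponent $\eta$, with a constant bounded by a fixed power of $1/\delta$. Truncating $F_0$ at $\pm\sup|w|$ preserves both properties, and we assume this done.

Finally, put $F(p)=\min_{p'\in X}[\psi(p')F_0(p')+\delta^{-\beta}|p-p'|]$. This function obeys the first two bounds in (\ref{eq:approx}). The minimum is reached at $|p-p'|\lesssim\delta^\beta$, so for large enough $\beta$, H\"older continuity gives $|F-\psi F_0|\lesssim\delta$ everywhere. Since $\nu^\La$ has mass $\lesssim L^{2n}$, the third bound follows. \hfill$\Box$

\subsection{Removing the resolution}

We can now prove part (a). By linearity, take $\|\psi\|\le1$. For $\La/2\le\La'\le\La$, write $\psi w=(\psi w-F)+F$. Use (\ref{eq:R1}) on the first term, at both resolutions, and (\ref{eq:R2}) on the second:
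\be
\big|\sigma_n^\La[\psi w]-\sigma_n^{\La'}[\psi w]\big|\ \lesssim\ \delta^{1-1/s}L^{q+2n}+\delta^{-\beta}\La^{1/4}\, .
\ee
With $\delta=\La^{1/(8\beta)}$, the right-hand side is $\lesssim\La^\gamma$ for some $\gamma>0$. Summing over the resolutions $\La,\La/2,\La/4,\dots$ proves that the limit exists, and gives (\ref{eq:power}).

The approximation $F$ makes no reference to the Durham algorithm. Any other regulator that satisfies (\ref{eq:R1}) and (\ref{eq:R2}), and gives the same limits for Lipschitz weights, therefore gives the same limit for $w$.

\section{Why Failing Is Fatal}

A failed test would be harmless if QCD did not populate the corresponding region, or if virtual corrections compensated for it. We exclude these possibilities in turn.

\subsection{Gluons populate every limit}

\noindent
{\bf Lemma 3.} {\it Let particles 1 and 2 be a quark and an antiquark, and let the rest be gluons. For every $N_c\ge2$ and every test, each open set of coefficients contains a closed ball on which, for all small $t$,}
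\be
d\sigma_{\rm tree}\ \gtrsim\ \prod_{i=1}^m\frac{dx_i}{x_i}\ d\omega\, .
\label{eq:lower}
\ee

\noindent{\it Proof.}
The cross section is a sum of squares, so we may keep a single helicity amplitude. For gluons of equal helicity it is \cite{BG,MP}
\be
{\cal M}\ \propto\ \frac{\langle2\,l\rangle^2}{\langle l\,\bar l\rangle}\ \sum_{\pi}\frac{T_{\pi_3}\cdots T_{\pi_N}}{\langle1\,\pi_3\rangle\langle\pi_3\,\pi_4\rangle\cdots\langle\pi_N\,2\rangle}\, ,
\ee
where $\pi$ runs over the orderings of the gluons and $T_i$ is the color matrix of gluon $i$. Let $z_i$ be the stereographic coordinate of $\hat r_i$. Then $\langle i\,k\rangle=\lambda_i\lambda_k(z_i-z_k)$, with $|\lambda_i|^2=2k_i^0/(1+|z_i|^2)$. We shrink the set of coefficients so that the $z_i$ stay bounded, $\langle2\,l\rangle$ stays away from zero, and no $\theta_i$ approaches $\pi$. Define
\be
{\cal P}=\sum_\pi\frac{T_{\pi_3}\cdots T_{\pi_N}}{(z_1-z_{\pi_3})\cdots(z_{\pi_N}-z_2)}\, ,\qquad\zeta_i=z_i-z_{j(i)}\, ,\qquad G={\cal P}\prod_{i=3}^N\zeta_i\, .
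\ee
Each gluon contributes a factor of order $e_i^{-2}$ to $|{\cal M}|^2$, and $d^2\hat r_i$ is of order $|\zeta_i|^2\,d\ln\tan(\theta_i/4)\,d\varphi_i$. With Eq.~(\ref{eq:PS}), this gives $d\sigma_{\rm tree}\gtrsim|G|^2\prod(dx_i/x_i)\,d\omega$, where $|G|^2$ includes the sum over colors. It remains to bound $G$ from below.

Let $b_i$ be the exponent of $\tan(\theta_i/4)$ in the test. Along a trajectory,
\be
\zeta_i=\hat\zeta_i\,t^{b_i}\,(1+O(t))\, .
\label{eq:zeta}
\ee
Given the coefficients of the earlier particles, $\hat\zeta_i$ is a locally invertible function of the two angular coefficients of particle $i$. At fixed $R$, therefore, the $\hat\zeta_i$ range over an open set.

Regard $G$ as a rational function of the $\zeta_i$ at fixed $z_1\neq z_2$. Send the $\zeta_i$ to zero one after another, in order of decreasing $b_i$, breaking ties arbitrarily. Each step takes a residue of ${\cal P}$. At $z_i=z_k$, for two gluons, the residue is ${\cal P}$ with the pair replaced by one gluon of color $\pm[T_i,T_k]$. At $z_i=z_1$ or $z_i=z_2$, the gluon drops out of the denominators, and its matrix moves to the corresponding end of the product. The iterated limit of $G$ is thus $\pm(z_1-z_2)^{-1}$ times a product of $r$ nested commutators, for some $r$, in which every gluon appears exactly once.

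This color tensor is not zero. Commutators span the Lie algebra of $SU(N_c)$, and so, by induction, does each nested commutator as its arguments vary. The span of the product then contains the $r$th power of any nonzero hermitian generator, which is nonzero.

Now write $G={\cal N}/{\cal D}$, with ${\cal D}=\prod_{i<k}(z_i-z_k)$ and ${\cal N}$ a polynomial. A finite, nonzero iterated limit means that ${\cal N}$ and ${\cal D}$ have the same dominant monomial, $\prod_i\zeta_i^{h_i}$, in this ordering. Each factor of ${\cal D}$ is linear, and its dominant term is one with the lowest power of $t$ in (\ref{eq:zeta}). Hence $|{\cal D}|\lesssim t^{b\cdot h}$.

On the other hand, ${\cal N}$ contains the same monomial, so its leading power of $t$ is at most $b\cdot h$. By homogeneity, that power does not depend on $z_1-z_2$. Its coefficient is a nonzero polynomial in the $\hat\zeta_i$, and is bounded away from zero on some closed ball of coefficients. There $|G|\gtrsim1$ for small $t$. \hfill$\Box$

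\subsection{Virtual corrections cannot help}

We now prove part (b). Set $n=N-2$, and take the layers (\ref{eq:layers}) for $w$ on $X=S_2\cup\dots\cup S_N$. The first step is to isolate a failure that has a definite sign.

Let $j$ be the {\it largest} index for which some $N$-particle test fails on a set of coefficients of positive measure with $p(0)\in Y_j\setminus Y_{j-1}$. By T3, that set contains a ball on which $\lim_{t\to0}w(p(t))$ is continuous. Let $p_*$ be the endpoint for the center of the ball, and let $\Delta>0$ be the amount by which the limit differs from $w(p_*)$ there. Choose a neighborhood of $p_*$ that avoids $Y_{j-1}$, and in which $|w-w(p_*)|<\Delta/3$ on $Y_j$.

Take $\psi$ tame, Lipschitz, supported in this neighborhood and equal to one near $p_*$. Take $f(v)=0$ for $|v-w(p_*)|\le\Delta/3$ and $f(v)=1$ for $|v-w(p_*)|\ge2\Delta/3$. Both functions are to have values in $[0,1]$. With $u=\psi f(w)$ and $g=d_j$, we have three facts.
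\begin{itemize}
\item[(i)] The weight $u$ vanishes on $Y_j$, and passes all tests with fewer than $N$ particles.
\item[(ii)] The product $ug$ passes the $N$-particle tests as well. For endpoints in $Y_j$ this is because $g\to0$. For other endpoints it follows from the choice of $j$.
\item[(iii)] In the failed test, $u(p(t))=1$ for small $t$ on an open set of coefficients with $p(0)\in Y_j$.
\end{itemize}

In (iii), the value of $t$ below which $u=1$ and all $s_{ij}>0$ is a tame function of the coefficients, positive almost everywhere. By T3 it is bounded below on a smaller ball. Within that ball we apply Lemma~3. We then fix one $c_i$ with $a_i>0$, and use $t$ as a coordinate in its place. The result is a tube ${\cal T}$, the product of an interval $0<t<t_0$ and a closed ball, on which
\be
u=1\, ,\qquad t^A\lesssim g\lesssim t\, ,\qquad s_{ij}\gtrsim t^A\, ,
\label{eq:tube}
\ee
for some $A>0$. The upper bound holds because $p(x,\omega)$ is Lipschitz and $p(0)\in Y_j$. The lower bounds follow from T2, since the minima of $g$ and $s_{ij}$ over the ball are positive tame functions of $t$. Here $g>0$ because $u\ne0$. By Lemma~3, the tree-level cross section per unit $\ln t$ in ${\cal T}$ is bounded below.

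The second step is to approach $Y_j$ one shell at a time. Let $\chi_\ell$ vanish for $g\le2^{-\ell}$, equal one for $g\ge2^{1-\ell}$, and be linear in $g$ in between. These functions increase with $\ell$. We have $u\chi_\ell=(ug)(\chi_\ell/g)$, with $\|\chi_\ell/g\|\lesssim4^\ell$. By (ii) and part (a), the limit $\sigma_n[u\chi_\ell]$ exists, and
\be
\big|\sigma_n^\La[u\chi_\ell]-\sigma_n[u\chi_\ell]\big|\lesssim2^{-\ell}\qquad\mbox{for }\La\le\La_\ell\equiv2^{-M\ell}\, ,
\label{eq:shell-conv}
\ee
where we fix $M>\max(3/\gamma,\,2A)$.

Virtual corrections occur only in the terms with fewer than $N$ jets. Let $0\le h\le1-\chi_\ell$. By (i), Lemma~1 and Eq.~(\ref{eq:R1}), these terms contribute to $\sigma_n^\La[uh]$ an amount
\be
\lesssim\ 2^{-\kappa(1-1/s)\ell}\,L^{q+2n}\ \lesssim\ 2^{-\epsilon\ell}\qquad\mbox{for }\La\ge\La_{\ell+1}\, ,
\label{eq:virtual}
\ee
in absolute value, with some $0<\epsilon\le1$.

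Apply this to $h=\chi_{\ell+1}-\chi_\ell$, at $\La=\La_{\ell+1}$. The $N$-jet term is nonnegative, so it can only decrease if we keep just the tube. Where $h\neq0$ in ${\cal T}$, Eq.~(\ref{eq:tube}) gives $t\gtrsim2^{-\ell}$ and $s_{ij}\gtrsim2^{-A\ell}$. For $\ell\ge\ell_0$, with $\ell_0$ large, these states lie in $\Omega_{\sqrt\La}$, and are fully resolved. Equations (\ref{eq:shell-conv}) and (\ref{eq:virtual}) now give
\be
\sigma_n[u\chi_{\ell+1}]-\sigma_n[u\chi_\ell]\ \ge\ \int_{\cal T}d\sigma_{\rm tree}\,(\chi_{\ell+1}-\chi_\ell)-O(2^{-\epsilon\ell})\, .
\ee
The errors are summable, so
\be
\sigma_n[u\chi_\ell]\ \ge\ \int_{\cal T}d\sigma_{\rm tree}\,(\chi_\ell-\chi_{\ell_0})-O(1)\, .
\ee
By (\ref{eq:tube}), $\chi_\ell-\chi_{\ell_0}=1$ for $t$ between a constant times $2^{-\ell/A}$ and a constant. The integral therefore grows at least linearly in $\ell$.

Finally, for $\La_{\ell+1}\le\La\le\La_\ell$, write $u=u\chi_\ell+u(1-\chi_\ell)$. Equation~(\ref{eq:shell-conv}) applies to the first term. By (\ref{eq:virtual}), the second contributes at least $-O(2^{-\epsilon\ell})$. Thus $\sigma_n^\La[u]\gtrsim\ell\gtrsim L$ for small $\La$, which is Eq.~(\ref{eq:diverge}).

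\section{Putting the Criterion to Work}

\subsection{Finitely many tests}

To prove part (c), fix a tree and parameterize the angles $\omega$ rationally. If $w$ is semialgebraic, the set $\{(x,\omega,v):v<w(p(x,\omega))\}$ is described by the signs of finitely many nonzero polynomials. Let $d\ge1$ bound their degrees in each $x_i$.

Substitute $x_i=c_it^{a_i}$. For almost every $(c,\omega,v)$, the sign of each polynomial at small $t$ is the sign of its terms of lowest order in $t$. These signs determine $\lim_{t\to0}w(p(t))$ for almost all coefficients. Which terms are of lowest order depends only on the signs of the numbers $a\cdot b$, where $b$ runs over integer vectors with $|b_i|\le d$. The endpoint $p(0)$ depends on $a$ only through the set of its vanishing entries. The hyperplanes $a\cdot b=0$, which include the coordinate hyperplanes, thus divide the exponents into finitely many cones, and all exponents in the relative interior of one cone give equivalent tests.

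By Cramer's rule, the edges of these cones are spanned by integer vectors with entries at most $(m-1)!\,d^{m-1}$. Each cone has a sum of at most $m$ such vectors in its relative interior. It is therefore enough to test
\be
0\le a_i\le m!\ d^{\,m-1}\, ,\qquad m=2N-4\, .
\label{eq:bound}
\ee
A single test asks whether a semialgebraic set of coefficients has empty interior. This is a first-order statement about real numbers, and Tarski's algorithm decides it \cite{Tarski}. The theorem is now proved.

The list of tests must depend on the weight. Let $w=0$ on $S_2$. On $S_3$, let $E$ be the smallest energy and $\theta$ the smallest of the $|\hat n_i-\hat n_j|$, and set $w=1$ if $\theta^k<E<2\theta^k$ and $w=0$ otherwise. Along a trajectory, $E$ and $\theta$ are of order $t^{a_1}$ and $t^{a_2}$. The weight passes every test, including the usual soft and collinear ones, except those with $a_1=ka_2$. These it fails, and its cross section diverges. Since $k$ is arbitrary, no fixed finite list serves for all weights, even at order $\as$.

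\subsection{Jets, cuts and shoulders}

In applications, one usually knows that a weight behaves well near almost every state. To use this, we need to know that the endpoints of the tests avoid the exceptions.

\medskip\noindent
{\bf Lemma 4.} {\it For each test there is a $k$ such that $p(0)\in S_k$ for almost all coefficients. If $Z\subset S_k$ has measure zero, then $p(0)\notin Z$ for almost all coefficients.}

\medskip\noindent{\it Proof.}
Join each particle to its parent if its angle $\theta_i$ has a positive exponent. This divides the particles into clusters that become parallel. Discard the clusters whose energy tends to zero, and let $k$ remain. Those of particles 1 and 2 point along $\pm\hat r_1$.

In any other cluster, the member with the lowest label has free angles $\theta_i$ and $\varphi_i$. Given the coefficients of all earlier particles, the direction of the cluster then has a density on the sphere. Its energy is a sum of free coefficients, and has a density as well. A boost along $\hat r_1$ and a rescaling return the energies of the first two clusters to $\frac12$, and act smoothly and invertibly on the others. By (\ref{eq:PS}), the shape of $p(0)$ has a density with respect to $k$-particle phase space. Its orientation is uniform, because $R$ is. \hfill$\Box$

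\medskip
Two consequences of the theorem follow, both under Hypothesis H.

First, {\it a tame weight that is continuous on $X$ at almost every point of each $S_k$ is safe, with power corrections.} By Lemma~4, it passes every test. This proves the conjecture of Ref.~\cite{KMT} for tame weights in ${\rm e^+e^-}$ annihilation, with H\"older continuity weakened to continuity. For a jet algorithm, it is enough to know that the jets of almost every state are stable under small changes of the energy flow. Nothing needs to be known about the states where the algorithm jumps.

Second, let $O$ be a tame observable that passes the tests. Call $v$ a {\it plateau} of $O$ if $O=v$ on a set of positive measure in some $S_k$. The plateaus at a given order form a countable tame subset of the line, so they are finite in number. If $v$ is not one of them, Lemma~4 gives $O(p(0))\ne v$ for almost all coefficients, and the indicator function of $O<v$ passes the tests too. Thus {\it the cumulative distribution of $O$ is finite at every cut that is not a plateau.}

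For example, take the $C$-parameter,
\be
{\cal C}=\tfrac32\big(1-{\rm tr}\,\Theta^2\big)\, ,\qquad\Theta^{ab}=\sum_iE_i\,\hat n_i^a\hat n_i^b\, .
\ee
For $N\ge3$ it is analytic and nonconstant in the coordinates of each tree, so its only plateau is zero. Its cumulative distribution is finite at all orders for every cut $v>0$. This includes the shoulder at $v=3/4$, where the differential distribution is infinite \cite{CW}.

\subsection{The limits of continuity}

Continuity is not necessary for safety. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\Theta$, with unit eigenvectors $\hat v_1,\hat v_2,\hat v_3$, and let $\hat z$ be the beam axis. Define
\be
w=1\quad\mbox{if}\quad\lambda_1>\lambda_2>\lambda_3\quad\mbox{and}\quad|\hat v_2\cdot\hat z|<\lambda_2\, ,
\ee
and $w=0$ otherwise. This weight vanishes on $S_2$. It is discontinuous at {\it every} two-particle state, because each is a limit of three-particle states with $\hat v_2\perp\hat z$.

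Nevertheless, it passes all tests. If the endpoints lie in $S_2$, then $\lambda_2\to0$. Either the eigenvalues are degenerate for small $t$, or the axis $\hat v_2$ has a limit, which for almost every $R$ is not perpendicular to $\hat z$. In both cases $w\to0$. For $k\ge3$, almost every state of $S_k$ has distinct eigenvalues and $|\hat v_2\cdot\hat z|\ne\lambda_2$. The weight is constant near such a state, and Lemma~4 applies. So $w$ is safe at every order, although it violates the continuity conditions of Refs.~\cite{S79,BSZ,KMT} on the whole of the Born phase space.

Conversely, H\"older continuity almost everywhere is not sufficient once tameness is dropped. Consider
\be
w=\max\Big(0,\ h({\cal C})-\sqrt{\Theta^{zz}}\Big)\, ,\qquad h({\cal C})=\frac1{1-\ln{\cal C}}\, ,\qquad h(0)=0\, .
\label{eq:counter}
\ee
This weight is continuous everywhere. It is also Lipschitz near every state with $\Theta^{zz}>0$, both in the moments and, as a consequence, in the energy mover's distance. For ${\cal C}>0$ this is clear, and for ${\cal C}=0$ the weight vanishes in a whole neighborhood. The remaining states have all their particles perpendicular to the beam, and form a closed set of measure zero at each multiplicity. The weight therefore meets the conditions of Conjecture~1 of Ref.~\cite{KMT}.

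Since $w=0$ on $S_2$, its first-order cross section is the integral of $w$ with Eq.~(\ref{eq:qqg}). For three particles, ${\cal C}=3\lambda_1\lambda_2\ge\frac32\lambda_2$ and $\Theta^{zz}\le(\hat v_1\cdot\hat z)^2+\lambda_2$. A fraction $h/4$ of the orientations has $|\hat v_1\cdot\hat z|<h/4$, and for these $w\ge h/2$ when ${\cal C}$ is small. The cross section (\ref{eq:qqg}) is uniform in orientation up to a bounded factor, and $d\sigma/d{\cal C}$ behaves as $\ln(1/{\cal C})/{\cal C}$ at small ${\cal C}$. Hence
\be
\lim_{\La\to0}\sigma_1^\La[w]\ \gtrsim\ \int_0\frac{d{\cal C}}{{\cal C}}\,\ln\frac1{{\cal C}}\ h({\cal C})^2\ =\ \infty\, .
\ee
The conjecture is thus false as stated, and this conclusion does not rely on H. The logarithm in (\ref{eq:counter}) lets the neighborhoods in which $w$ vanishes shrink faster than any power as the exceptional set is approached. This is exactly what T2 forbids for a tame weight.

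\section{Conclusion}

For tame weights, infrared safety at a given order is a property of power-law trajectories alone. A weight that passes the tests has cross sections that converge as a power of the resolution. A weight that fails one has a divergent cross section at the order where the failure first appears. There are no intermediate cases, and for semialgebraic weights a finite computation tells the two apart.

Beyond first order these statements depend on Hypothesis H. We have reduced the safety of every tame observable to the logarithmic behavior of one jet algorithm, but have not given a new proof of that behavior. The argument also leaves the exponent $\gamma$ undetermined, and the number of tests allowed by (\ref{eq:bound}) grows quickly with the order.

Two extensions remain open. For weights that depend on flavor, the reference measure must account for the suppression of single soft quarks. For hadronic collisions, Hypothesis H must be replaced by a statement of factorization, with trajectories that run along the beams. Lemmas~1 and 2 use only tameness and a logarithmic measure, so they may be useful in both settings.

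\end{document}
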